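\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\pd}{\pi_{\downarrow}}
\newcommand{\pu}{\pi^{\uparrow}}
\newcommand{\hp}{\widehat{p}}

\title[Quotient fans of lattices of regions]{Quotient fans of lattices of regions\\ need not be polytopal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperplane arrangements, poset of regions, lattice congruences, Galois connections, quotientopes}
\subjclass[2020]{Primary 52C35, 52B12, 06B10}

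\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\small
{\sc Abstract.}
Every congruence on the lattice of regions of a hyperplane arrangement defines a complete fan. It has been an open question whether this is always the normal fan of a polytope. We show that it is not, by an example with six planes, the least possible number. The obstruction is a linear dependence in rank three. When it is absent, and the arrangement is acyclic or has rank three, we prove that all quotient fans are polytopal. This covers simplicial arrangements of rank three, supersolvable arrangements with a canonical base region, and all graphical arrangements whose regions form a lattice. We also determine the Coxeter arrangements that contain a counterexample.
\end{minipage}
\end{center}

\section*{Introduction}

Edelman~\cite{Ed} ordered the regions of a real hyperplane arrangement by the sets of hyperplanes that separate them from a base region. For the braid arrangement this is the weak order on permutations. Bj\"orner, Edelman, and Ziegler~\cite{BEZ} found many other cases in which it is a lattice. Reading~\cite{R05} showed that for any such lattice and any congruence $\Theta$ on it, gluing the regions in each class produces a complete fan $\calF_\Theta$. The normal fans of the cube and of the associahedron arise in this way. He pointed out that the construction does not tell whether $\calF_\Theta$ is \emph{polytopal}, that is, the normal fan of a polytope.

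Pilaud and Santos~\cite{PS} proved polytopality for the braid arrangement. Padrol, Pilaud, and Ritter~\cite{PPR} proved it in type $B$, and Pilaud~\cite{Pi} for the graphical arrangements of skeletal digraphs. The question for an arbitrary lattice of regions is recorded as open in~\cite{PS} and in the survey of Pilaud, Santos, and Ziegler~\cite{PSZ}. The lattices in these results are all congruence uniform, and a positive answer under that hypothesis is Conjecture~143 of~\cite{PPR}. Our subject is the question without that hypothesis.

The answer is no. We give six planes of the Coxeter arrangement of type $B_3$, and a congruence that removes just two walls, whose fan is not polytopal (Theorem~\ref{T:counter}). Non-polytopal coarsenings of arrangement fans are known~\cite{MPSSW}. What matters here is that the coarsening comes from a lattice congruence.

The obstruction in this example can be phrased using an idea of Aguiar and Sottile~\cite{AS}. They view the descent map on permutations as one half of a Galois connection, and they change basis by M\"obius inversion on the weak order. In the new basis, the descent map keeps the vectors indexed by closed permutations and kills the others. We apply the same inversion to piecewise linear functions on the fan of an arrangement. Such a function descends to $\calF_\Theta$ exactly when its M\"obius coefficients vanish at the join-irreducible regions that are not closed (Theorem~\ref{T:mobius}). In our example four of these coefficients satisfy a relation $a+b=c+d$. The congruence kills $c$ and $d$, while strict convexity would make $a$ and $b$ positive.

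This relation comes from four linearly dependent roots that cut other hyperplanes but are not cut themselves. We call an arrangement \emph{locally independent} if no flat of rank three has such a dependence. For a locally independent arrangement that is acyclic or has rank three, we construct an analogue of the monomial basis of~\cite{AS}. It is a basis of convex piecewise linear functions, of which each congruence retains a subset (Theorem~\ref{T:basis}). Polytopality follows by adding the retained functions, as in~\cite{PPR}. In the acyclic case the basis comes from a triangular inversion. In rank three there may be cycles, and we use the Green function of a random walk instead.

It follows that all quotient fans are polytopal for simplicial arrangements of rank three, for supersolvable arrangements with a canonical base region, and for all graphical arrangements with a lattice of regions. Each of these families contains lattices that are not congruence uniform. Finally, a Coxeter arrangement has a subarrangement with a non-polytopal quotient fan if and only if it has a component of type $B_n$ ($n\geq3$), $F_4$, $H_3$, or $H_4$ (Theorem~\ref{T:coxeter}). Our positive results do not reach the simplicial arrangements of rank at least four that are not acyclic.

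For background on posets of regions, congruences, and shards, see~\cite{R16}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic notions}

\subsection{Lattices of regions}\label{S:regions}

Let $V$ be a finite-dimensional real vector space. Let $\Phi\subset V^*$ be a finite set of linear forms, called \emph{roots}, no two of them proportional, and all positive on some vector $b\in V$. The hyperplanes $H_\beta=\ker\beta$ cut $V$ into a fan. Its faces of codimension $0$, $1$, and $2$ are the \emph{regions}, \emph{walls}, and \emph{ridges}. The \emph{base region} $B$ is the one containing $-b$. Every central arrangement with a chosen base region has this form.

For a region $R$, let $\Inv(R)$ be the set of roots that are positive on its interior. The \emph{poset of regions} $L(\Phi)$ is ordered by inclusion of these sets. Its covers $R\lessdot R'$ correspond to the walls, and $\Inv(R')$ is obtained from $\Inv(R)$ by adding the root of the wall~\cite{Ed}. The map $R\mapsto-R$ reverses the order.

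A \emph{flat} is the intersection of $\Phi$ with a subspace of $V^*$, and its \emph{rank} is the dimension of its span. The flats are the sets $\Phi_X$ of roots that vanish on a face $X$. The regions containing $X$ are those on which every root outside $\Phi_X$ has the sign that it has on the relative interior of $X$. Hence they form an interval of $L(\Phi)$ isomorphic to $L(\Phi_X)$.

A region is \emph{simplicial} if the roots of its facets are linearly independent.

\begin{prop}[{\cite[Theorems 3.1, 3.2, and 3.4]{BEZ}}]\label{P:BEZ}
If $L(\Phi)$ is a lattice, then $B$ is simplicial. The converse holds when $\Phi$ has rank at most three. In any rank, $L(\Phi)$ is a lattice if all regions are simplicial.
\end{prop}

A \emph{line} is a flat of rank two. It is \emph{long} if it has at least three roots. The two roots $\alpha,\alpha'$ that generate its cone are its \emph{ends}, and the others are \emph{inner}. For each root $\beta$ of the line, write
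\[
  \beta\ =\ c(\beta,\alpha)\,\alpha+c(\beta,\alpha')\,\alpha'\,.
\]
Both coefficients are positive when $\beta$ is inner.

Let $X$ be a ridge, and list the line $\Phi_X$ in angular order as $\beta_1,\dots,\beta_m$. The regions containing $X$ form two chains
\begin{equation}\label{E:polygon}
  S=R_0\lessdot R_1\lessdot\dots\lessdot R_m=T
  \quad\text{and}\quad
  S=R'_0\lessdot R'_1\lessdot\dots\lessdot R'_m=T\,.
\end{equation}
The first crosses $\beta_1,\dots,\beta_m$ in this order, and the second crosses them in the reverse order. Let $F_i$ and $F'_i$ be the walls with root $\beta_i$ in the first and in the second chain.

\subsection{Congruences as Galois connections}\label{S:galois}

Suppose that $L=L(\Phi)$ is a lattice. An equivalence relation $\Theta$ on $L$, also written $\equiv$, is a lattice congruence if and only if its classes are intervals $[\pd R,\pu R]$ and the maps $\pd$ and $\pu$ preserve order~\cite[Section~2]{R05}. The bottoms and the tops of the classes then give a left and a right adjoint to the map $L\to L/\Theta$.

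Call a region $S$ \emph{closed} if $S=\pd S$. (In~\cite{AS} the tops are used instead.) The left adjunction reads
\begin{equation}\label{E:galois}
  S\leq R\ \iff\ S\leq\pd R\qquad\text{for $S$ closed.}
\end{equation}
A wall is \emph{contracted} if its two regions are congruent, and \emph{kept} otherwise.

\begin{prop}[{\cite[Section 5]{R05}}]
The unions of the regions in the classes of $\Theta$ are the maximal cones of a complete fan $\calF_\Theta$.
\end{prop}

\subsection{Shards}

Given a root $\beta$, remove from $H_\beta$ the common kernel of each line in which $\beta$ is inner. The closures of the remaining connected components are convex cones, the \emph{shards} of $\beta$~\cite{R16}. Each wall lies in one shard. A ridge in $H_\beta$ meets the relative interior of a shard of $\beta$ exactly when $\beta$ is an end of its line.

Write $\Sigma\to\Sigma'$ if, among the walls around some ridge, there is a wall of $\Sigma$ whose root is inner and a wall of $\Sigma'$ whose root is an end. A set $\calS$ of shards is \emph{saturated} if $\Sigma\in\calS$ and $\Sigma\to\Sigma'$ imply $\Sigma'\in\calS$. The next lemma is Reading's forcing rule. We include the proof to show that it holds in every lattice of regions.

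\begin{lem}\label{L:saturated}
For any congruence, the walls of a shard are either all kept or all contracted. The kept shards form a saturated set.
\end{lem}

\begin{proof}
In~\eqref{E:polygon} we have $R_i\vee R'_j=T$ and $R_i\wedge R'_j=S$ for $0<i,j<m$. If $F_1$ is contracted, then $S\equiv R_1$, and joining with $R'_j$ gives $R'_j\equiv T$. So $F'_1,\dots,F'_{m-1}$ are contracted. If $F'_1$ is contracted, then $R'_{m-1}\equiv T$, and meeting with $R_i$ gives $S\equiv R_i$. So $F_1,\dots,F_{m-1}$ are contracted. The same holds at the other end of the line.

Thus the two walls of an end are contracted together, and in that case so are all walls of inner roots. Any two walls of a shard are connected through ridges where their root is an end, so both claims follow.
\end{proof}

\subsection{Balanced weights}\label{S:weights}

A \emph{weight} is a real function $w$ on the walls. At a ridge $X$, its \emph{jumps} are $D_X(\beta_i):=w(F_i)-w(F'_i)$. The weight is \emph{balanced} if $\sum_{\beta\in\Phi_X}D_X(\beta)\,\beta=0$ for every ridge $X$. Equivalently, the number
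\begin{equation}\label{E:balance}
  e(X,\alpha)\ :=\ D_X(\alpha)+\sum_{\beta\text{ inner in }\Phi_X}c(\beta,\alpha)\,D_X(\beta)
\end{equation}
is zero for every ridge $X$ and each end $\alpha$ of $\Phi_X$.

The regions, walls, and ridges index the vertices, edges, and $2$-faces of a zonotope, whose $2$-skeleton is simply connected. So $w$ is balanced if and only if there is a map $p\colon L(\Phi)\to V^*$ with $p(B)=0$ and
\begin{equation}\label{E:p}
  p(R')-p(R)\ =\ w(F)\,\beta
\end{equation}
for each cover $R\lessdot R'$ with wall $F$ and root $\beta$. The following criterion is standard; see~\cite{McM}.

\begin{lem}\label{L:criterion}
The fan $\calF_\Theta$ is polytopal if and only if some balanced weight is positive on the kept walls and zero on the contracted walls.
\end{lem}

\begin{proof}
Given a polytope with normal fan $\calF_\Theta$, let $p(R)$ be the vertex whose normal cone contains $R$, and translate so that $p(B)=0$. Then~\eqref{E:p} defines a weight as required.

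Conversely, given such a weight, the forms $p(R)$ glue to a continuous function $h$ on $V$ that is linear on each cone of $\calF_\Theta$. Along a generic segment with direction $v$, the slope of $h$ increases by $w(F)\,|\beta(v)|$ at a wall $F$ with root $\beta$. So $h$ is convex, and it has different linear pieces on different maximal cones. It is therefore the support function of a polytope with normal fan $\calF_\Theta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{M\"obius coordinates and a non-polytopal fan}

\subsection{The M\"obius transform of a weight}

Let $L(\Phi)$ be a lattice with M\"obius function $\mu$. For a balanced weight $w$ with associated map $p$, set
\[
  \hp(R)\ :=\ \sum_{S\leq R}\mu(S,R)\,p(S)\,,
  \qquad\text{so that}\qquad
  p(R)\ =\ \sum_{S\leq R}\hp(S)\,.
\]
A region $J$ is \emph{join-irreducible} if it covers exactly one region $J_*$. If this cover has wall $F$ and root $\beta$, then
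\begin{equation}\label{E:ji}
  \hp(J)\ =\ p(J)-p(J_*)\ =\ w(F)\,\beta\,.
\end{equation}

In the next theorem, the equivalence of (i) and (ii) is Rota's principle for Galois connections~\cite{Ro}, which also underlies the description of the descent map in~\cite{AS}. Condition (iii) uses the geometry.

\begin{thm}\label{T:mobius}
For any congruence $\Theta$ and any balanced weight $w$, the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ vanishes on the contracted walls.
\item[(ii)] $\hp(R)=0$ for every region $R$ that is not closed.
\item[(iii)] $\hp(J)=0$ for every join-irreducible region $J$ that is not closed.
\end{enumerate}
\end{thm}

\begin{proof}
Since the classes are intervals, (i) says that $p$ is constant on classes. By~\eqref{E:galois}, this follows from (ii). Clearly (ii) also implies (iii).

We deduce (ii) from either (i) or (iii) by induction. Let $R$ be a region that is not closed, and suppose that $\hp$ vanishes on the non-closed regions strictly below $R$. By~\eqref{E:galois},
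\begin{equation}\label{E:induct}
  p(S)=p(\pd S)\ \text{ for all }S<R\,,
  \qquad\text{and}\qquad
  \hp(R)=p(R)-p(\pd R)\,.
\end{equation}
Under (i), this gives $\hp(R)=0$.

Under (iii), we may assume that $R$ is not join-irreducible. Choose $R_1\lessdot R$ with $R_1\equiv R$, and a second cover $R_2\lessdot R$. Let $\beta_1\neq\beta_2$ be their roots. Put $Q=R_1\wedge R_2$, and choose $S$ with $Q\lessdot S\leq R_1$. As $S\not\leq R_2$, the cover $Q\lessdot S$ has root $\beta_2$, and $S\vee R_2=R$. Now
\[
  Q\equiv R\wedge R_2=R_2
  \qquad\text{and}\qquad
  S=S\vee Q\equiv S\vee R_2=R\equiv R_1\,.
\]
By~\eqref{E:induct}, $p(R_1)-p(R_2)=p(S)-p(Q)$, which is a multiple of $\beta_2$. So is $p(R)-p(R_2)$. Hence $\hp(R)=p(R)-p(R_1)$ is a multiple of both $\beta_1$ and $\beta_2$, and it is zero.
\end{proof}

Thus a congruence acts by setting to zero some of the coordinates~\eqref{E:ji}, and a polytope needs all the others to be positive multiples of their roots. A linear relation among the coordinates can make this impossible.

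\subsection{Six planes}

Let $x,y,z$ be the coordinates on $\R^3$, fix $r>1$, and let $\Phi_r$ consist of
\[
  x,\quad y,\quad z,\quad
  \eta:=y+rz,\quad
  \delta:=x+y+z,\quad
  \gamma:=x+y+rz\,.
\]
The base region is the negative orthant, so $L(\Phi_r)$ is a lattice by Proposition~\ref{P:BEZ}. There are exactly three long lines, given by
\begin{equation}\label{E:lines}
  \eta=y+rz\,,\qquad \gamma=x+\eta\,,\qquad \gamma=\delta+(r-1)z\,.
\end{equation}

On the plane $H_\gamma$ we have $\eta=-x$, $\delta=-(r-1)z$, and $y=-x-rz$. So $\gamma$ has four shards $\Sigma_{st}$, where $s$ and $t$ are the signs of $x$ and $z$. Each of $\Sigma_{++}$ and $\Sigma_{--}$ is a single wall. Writing regions as their sets $\Inv$, these two walls are the covers
\begin{equation}\label{E:covers}
  \{x,z\}\lessdot\{x,z,\gamma\}
  \qquad\text{and}\qquad
  \{y,\eta,\delta\}\lessdot\{y,\eta,\delta,\gamma\}\,.
\end{equation}

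\begin{thm}\label{T:counter}
Let $\Theta$ be the equivalence relation on $L(\Phi_r)$ whose only non-trivial classes are the two pairs in~\eqref{E:covers}. Then $\Theta$ is a lattice congruence, and $\calF_\Theta$ is not the normal fan of a polytope.
\end{thm}

\begin{proof}
Consider the four regions
\begin{align*}
  J_{++}&=\{x,z,\gamma\}\,, & J_{--}&=\{y,\eta,\delta,\gamma\}\,,\\
  J_{+-}&=\{x,\delta,\gamma\}\,, & J_{-+}&=\{z,\eta,\gamma\}\,.
\end{align*}
The region $J_{st}$ lies just above a wall of $\Sigma_{st}$. By~\eqref{E:lines}, a set $\Inv(R)$ that contains $\gamma$ meets both $\{x,\eta\}$ and $\{\delta,z\}$, and one that contains $\eta$ meets $\{y,z\}$. So $\gamma$ is the only root that can be removed from $J_{st}$, and all four regions are join-irreducible.

The map $\pd$ moves only $J_{++}$ and $J_{--}$, each to its unique lower cover. Every region strictly below one of them is below that cover, so $\pd$ preserves order. The map $R\mapsto-R$ exchanges the two classes in~\eqref{E:covers}, so $\pu$ preserves order as well. Hence $\Theta$ is a congruence.

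Now let $w$ be any balanced weight. At a ridge whose line has only two roots, both jumps vanish. Therefore $w$ has a constant value $w_{st}$ on $\Sigma_{st}$. The only long line through $\delta$ is $\{\delta,\gamma,z\}$, so $w$ also has a constant value $u_t$ on the half of $H_\delta$ where $z$ has sign $t$.

The common kernel of $\delta$ and $z$ consists of two ridges, distinguished by the sign $s$ of $x$. At either ridge, one chain crosses $\delta$ and $\gamma$ while $z<0$, and the other crosses them while $z>0$. Since $c(\gamma,\delta)=1$, the equation $e(X,\delta)=0$ reads
\[
  u_-+w_{s-}\ =\ u_++w_{s+}\qquad(s=\pm)\,.
\]
Subtracting these two equations gives $w_{+-}+w_{-+}=w_{++}+w_{--}$. By~\eqref{E:ji}, this is the relation
\begin{equation}\label{E:relation}
  \hp(J_{+-})+\hp(J_{-+})\ =\ \hp(J_{++})+\hp(J_{--})\,.
\end{equation}

Suppose that $\calF_\Theta$ is polytopal, and take $w$ as in Lemma~\ref{L:criterion}. The right side of~\eqref{E:relation} is zero by Theorem~\ref{T:mobius}. The left side is a positive multiple of $\gamma$, because $\Sigma_{+-}$ and $\Sigma_{-+}$ are kept. This is a contradiction.
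\end{proof}

For instance, take $r=2$ and $(x,y,z)=(x_1-x_2,\,x_2-x_3,\,x_3)$. The six roots become
\begin{equation}\label{E:B3}
  x_1-x_2,\quad x_2-x_3,\quad x_3,\quad x_2+x_3,\quad x_1,\quad x_1+x_3\,,
\end{equation}
which are positive roots of type $B_3$. There are $26$ regions, and $\calF_\Theta$ is a centrally symmetric rational fan with $24$ maximal cones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A basis adapted to all congruences}

\subsection{Local independence}

\begin{defi}
A root of a flat $\Pi$ is \emph{terminal in $\Pi$} if it is an end of some long line contained in $\Pi$, and is inner in no line contained in $\Pi$. We say that $\Phi$ is \emph{locally independent} if the terminal roots of each flat of rank three are linearly independent.

We say that $\Phi$ is \emph{acyclic} if it has a total order in which the ends of each line precede its inner roots. This is the acyclicity of the basic digraph of~\cite{R03}.
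\end{defi}

For instance, $\Phi_r$ is acyclic. It is not locally independent, since $x$, $y$, $z$, and $\delta$ are all terminal.

\begin{thm}\label{T:basis}
Let $\Phi$ be locally independent, and suppose that it is acyclic or has rank three. Then the space of balanced weights has a basis $\{\calM_\Sigma\}$, indexed by the shards, with the following properties.
\begin{enumerate}
\item[(i)] $\calM_\Sigma$ is non-negative, and it is positive on the walls of $\Sigma$.
\item[(ii)] For each saturated set $\calS$, the span of $\{\calM_\Sigma\mid\Sigma\in\calS\}$ is the space of balanced weights that vanish on all shards outside $\calS$.
\end{enumerate}
\end{thm}

The polytopes with edge weights $\calM_\Sigma$ play the role of the shard polytopes of~\cite{PPR}. The plan of obtaining a quotient polytope as their Minkowski sum is taken from that paper.

\begin{coro}\label{C:polytopal}
Let $\Phi$ be as in Theorem~\ref{T:basis}, and let $L(\Phi)$ be a lattice. Then $\calF_\Theta$ is polytopal for every congruence $\Theta$. Up to translation, the polytopes with this normal fan form a cone whose dimension is the number of kept shards.
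\end{coro}

\begin{proof}
The kept shards form a saturated set $\calS$ by Lemma~\ref{L:saturated}. The weight $\sum_{\Sigma\in\calS}\calM_\Sigma$ satisfies the condition of Lemma~\ref{L:criterion}. The weights that satisfy this condition form an open cone in the space described in (ii).
\end{proof}

Both cases of the theorem use the following picture. Let $Y$ be a face of codimension three. On a sphere in $V/\operatorname{span}Y$, the roots of $\Phi_Y$ define great circles. The ridges and the walls containing $Y$ become the vertices and the edges of this arrangement of circles. Orient each circle so that its root is positive on the left.

In the tangent plane at a vertex $X$, take a direction on which all roots of $\Phi_X$ are positive. This direction lies to the left of each outgoing edge. So the outgoing edges at $X$ are the walls of one chain in~\eqref{E:polygon}, and the incoming edges are the walls of the other. We may therefore take
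\begin{equation}\label{E:jump}
  D_X(\beta)\ =\ w(\text{edge of $\beta$ leaving $X$})-w(\text{edge of $\beta$ entering $X$})\,.
\end{equation}

\subsection{The acyclic case}

Let $\Phi$ be locally independent and acyclic, and fix a total order as in the definition. The equation $e(X,\alpha)=0$ involves only walls of $\alpha$ and of later roots. We solve these equations one root at a time, starting from the last.

\begin{lem}\label{L:extend}
Let $\alpha\in\Phi$. Suppose that $w$ is defined on the walls of all roots after $\alpha$, and satisfies every equation $e(X,\alpha')=0$ with $\alpha'$ after $\alpha$. Then $w$ extends to the walls of $\alpha$ so as to satisfy every equation $e(X,\alpha)=0$. The extension is unique up to an arbitrary constant on each shard of $\alpha$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a shard of $\alpha$. The equations prescribe the jump of $w$ across each ridge that meets the relative interior of $\Sigma$, and they impose nothing else on $\Sigma$. This interior is convex, hence connected and simply connected. So a solution is unique up to a constant. It exists provided that the prescribed jumps add up to zero around each face $Y$ of codimension three that meets the interior.

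Fix such a face, and put $\Pi=\Phi_Y$. The root $\alpha$ is inner in no line of $\Pi$. If it lies on no long line of $\Pi$, then all the prescribed jumps around $Y$ are zero. So assume that $\alpha$ is terminal in $\Pi$.

Let $\Pi^\circ$ be the union of the long lines of $\Pi$. A root of $\Pi^\circ$ that is not terminal is a combination of two earlier roots of $\Pi^\circ$. By induction, each $\beta\in\Pi^\circ$ is a combination of terminal roots that do not come after $\beta$. This expression is unique, by local independence. Let $\varphi(\beta)$ be the coefficient of $\alpha$ in it, and set $\varphi=0$ on $\Pi\setminus\Pi^\circ$. Then $\varphi(\alpha)=1$, and $\varphi$ vanishes on the roots before $\alpha$. Moreover, on every line of $\Pi$, with ends $\alpha'$ and $\alpha''$,
\begin{equation}\label{E:harmonic}
  \varphi(\beta)\ =\ c(\beta,\alpha')\,\varphi(\alpha')+c(\beta,\alpha'')\,\varphi(\alpha'')\,.
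\end{equation}

Extend $w$ temporarily by zero to all other walls. The jumps~\eqref{E:jump} along any circle add up to zero. Summing over the ridges $X\supset Y$ and using~\eqref{E:harmonic}, we get
\[
  0\ =\ \sum_{X\supset Y}\ \sum_{\beta\in\Phi_X}\varphi(\beta)\,D_X(\beta)
   \ =\ \sum_{X\supset Y}\ \sum_{\alpha'\text{ an end of }\Phi_X}\varphi(\alpha')\,e(X,\alpha')\,.
\]
If $\alpha'$ comes after $\alpha$, then $e(X,\alpha')=0$. If it comes before $\alpha$, then $\varphi(\alpha')=0$. What remains is $\sum_X e(X,\alpha)=0$, summed along the circle of $\alpha$. Since $w$ is zero on that circle, $e(X,\alpha)$ is the negative of the jump prescribed at $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:basis} in the acyclic case]
Let $\Sigma$ be a shard of $\beta$. Set $\calM_\Sigma=1$ on $\Sigma$, and $\calM_\Sigma=0$ on the other shards of $\beta$ and on the walls of all later roots. All equations for these roots are satisfied. Extend to the earlier roots by Lemma~\ref{L:extend}, choosing each constant so that the minimum on the shard is zero. The result is balanced and satisfies (i).

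Suppose that $\calM_\Sigma$ is not zero on a shard $\Sigma'\neq\Sigma$. Then it is not constant there, so it has a non-zero jump inside $\Sigma'$. By~\eqref{E:balance}, it is not zero on some shard $\Sigma''\to\Sigma'$, whose root is later. By induction there is a path of arrows from $\Sigma$ to $\Sigma'$. So $\calM_\Sigma$ vanishes outside every saturated set that contains $\Sigma$.

Now let $w\neq0$ be balanced and vanish outside a saturated set $\calS$. Let $\beta$ be the last root on whose walls $w$ is not identically zero. By~\eqref{E:balance}, $w$ is constant on each shard of $\beta$. We can cancel these constants by subtracting multiples of the $\calM_\Sigma$ for the shards $\Sigma\in\calS$ of $\beta$. Repeating this proves (ii). The weights $\calM_\Sigma$ are linearly independent by triangularity. They span all balanced weights, since the set of all shards is saturated.
\end{proof}

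\subsection{Rank three}

In rank three the relation $\to$ can have cycles, even for a simplicial arrangement~\cite[Example~2.19]{CEL}. There is then no order in which to solve the equations. We build $\calM_\Sigma$ instead as the average of a random closed walk on the sphere.

Let $\Phi$ be locally independent of rank three. Rescale the roots so that $\beta(b)=1$, which only rescales the weights. Then $c(\beta,\alpha)+c(\beta,\alpha')=1$ on every line. Call a root \emph{uncut} if it is inner in no line. Its whole circle is a shard, and for this shard we let $\calM_\Sigma$ be the indicator function of the circle. Every other shard is an oriented \emph{arc}, with a first edge and a last edge.

The \emph{forward walk} is the following Markov chain on edges. From an edge with root $\beta$ that enters a vertex $X$, choose an end $\alpha$ of $\Phi_X$ with probability $c(\beta,\alpha)$, and move to the edge of $\alpha$ that leaves $X$. Thus the walk changes its root only at the end of an arc. It stops when it reaches an edge of an uncut root. The \emph{backward walk} is defined in the same way with all orientations reversed.

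\begin{lem}\label{L:walk}
Start either walk on an arc with root $\beta$. Its expected length is finite. Its final root is terminal in $\Phi$, and has the same distribution for both walks.
\end{lem}

\begin{proof}
Fix a Euclidean norm on $V^*$. An inner root is a proper convex combination of the two ends of its line, so one of these has a larger norm. At the end of each arc, the walk therefore has a positive probability of increasing the norm of its root. So an uncut root can be reached from every state. As the chain is finite, the expected length is finite.

The final root is uncut and is an end of a long line, so it is terminal. The expected root after a step equals the root before the step. Hence, if $t_\alpha$ is the probability of stopping at $\alpha$, then $\beta=\sum_\alpha t_\alpha\,\alpha$. The terminal roots are linearly independent, so this equation determines the numbers $t_\alpha$.
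\end{proof}

For instance, the last conclusion fails for $\Phi_r$. From an arc of $\gamma$, one of the walks can stop at $\delta$ and the other cannot.

\begin{proof}[Proof of Theorem~\ref{T:basis} in rank three]
Let $\Sigma$ be an arc. Run the forward walk from its last edge and the backward walk from its first edge. By Lemma~\ref{L:walk}, we can couple them so that they stop at the same root $\alpha$: choose $\alpha$ first, and then sample each walk conditioned on its final root.

Form a closed directed walk as follows. Traverse the backward walk in reverse, then the rest of $\Sigma$, then the rest of the forward walk. Finally, follow the circle of $\alpha$ to the starting point. Let $\calM_\Sigma(F)$ be the expected number of times that this closed walk uses the edge $F$. This is finite, and it satisfies (i). The walk visits only shards that are reached from $\Sigma$ by arrows, so $\calM_\Sigma$ vanishes outside every saturated set that contains $\Sigma$.

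We check that $\calM_\Sigma$ is balanced. By~\eqref{E:jump}, the vector $\sum_\beta D_X(\beta)\,\beta$ is the expected sum, over all passages through $X$, of the outgoing root minus the incoming root. Each step of the forward walk contributes zero in expectation, conditionally on the earlier steps of that walk. The same is true of the backward walk. We may add these contributions because the expected lengths are finite, and the coupling does not change the law of either walk. At all other passages the root does not change. So the sum is zero.

It remains to prove independence and (ii). For arcs $\Sigma$ and $\Sigma'$, let $P^+(\Sigma,\Sigma')$ be the probability that one forward step from the last edge of $\Sigma$ lands in $\Sigma'$. Define $P^-$ likewise, with a backward step from the first edge. An entry of either matrix is zero unless $\Sigma\to\Sigma'$. By Lemma~\ref{L:walk}, both matrices have spectral radius less than one.

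For a weight $w$, let $u(w)$ and $v(w)$ be the row vectors of its values on the first and on the last edges of the arcs. A forward step never lands on the first edge of an arc. The backward walk reaches the first edge of an arc once each time it enters that arc. Hence $u(\calM_\Sigma)$ is row $\Sigma$ of the invertible matrix
\[
  I+P^-+(P^-)^2+\dotsb\ =\ (I-P^-)^{-1}\,.
\]
The indicator functions of the uncut circles have $u=0$ and disjoint supports. So all the weights $\calM_\Sigma$ together are linearly independent.

Let $w$ be balanced and vanish outside a saturated set $\calS$. The vector $a:=u(w)(I-P^-)$ is supported on $\calS$. The weight $w':=w-\sum_\Sigma a_\Sigma\,\calM_\Sigma$ is balanced, vanishes outside $\calS$, and has $u(w')=0$. If $\beta$ is inner at a vertex $X$, then its entering edge is the last edge of an arc and its leaving edge is the first edge of an arc. So adding the equations $e(X,\alpha)=0$ over the interior vertices of each arc gives
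\[
  v(w')\ =\ v(w')\,P^+\,.
\]
Therefore $v(w')=0$, and all jumps of $w'$ vanish. Thus $w'$ is zero on the arcs and constant on each uncut circle. This proves (ii), and taking $\calS$ to be the set of all shards shows that we have a basis.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of polytopal quotient fans}

\subsection{Simplicial arrangements of rank three}

A facet of a region is \emph{upper} or \emph{lower} according as crossing it goes up or down in $L(\Phi)$. The arrangement is \emph{tight} if any two upper facets of a region meet in a ridge. Simplicial arrangements are tight, and the poset of regions of a tight arrangement is a lattice~\cite[Section~9-3]{R16}.

\begin{thm}\label{T:tight}
Every quotient fan of a tight arrangement of rank three is polytopal. In particular, this holds for every simplicial arrangement of rank three and every base region.
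\end{thm}

\begin{proof}
Let $\beta$ be an uncut root. Choose a minimal region $S$ that has an upper facet $F$ with root $\beta$. On the sphere, $S$ is a polygon. Suppose that a side adjacent to $F$ is a lower facet, and let $X$ be their common vertex. Then $S$ is not the least region containing $X$. But $\beta$ is an end of $\Phi_X$, so that least region also has an upper facet with root $\beta$. This contradicts the choice of $S$.

So both sides adjacent to $F$ are upper facets. By tightness they meet, and $S$ is a triangle with no lower facet. Thus $S=B$, and $\beta$ is one of the three independent roots of the facets of $B$. Hence $\Phi$ is locally independent, and Corollary~\ref{C:polytopal} applies.
\end{proof}

For instance, the theorem applies to the three simplicial arrangements found in~\cite{CEL} that are not congruence uniform for any base region.

\begin{rem}
A congruence uniform lattice of regions is tight~\cite[Corollary~9-7.22]{R16}. By Theorems~\ref{T:counter} and~\ref{T:tight}, the arrangement $\Phi_r$ is not tight. So it is not a counterexample to Conjecture~143 of~\cite{PPR}.
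\end{rem}

\subsection{Supersolvable arrangements}

We use the description in~\cite[Section~4]{BEZ}. The arrangement is \emph{supersolvable} if $\Phi$ is a disjoint union of levels $\Phi_1,\dots,\Phi_d$ with two properties. Each $\Phi_{\leq i}$ is a flat of rank $i$, and the line through any two roots of $\Phi_i$ contains a root of $\Phi_{<i}$. The regions of $\Phi_{\leq i}$ inside a region of $\Phi_{<i}$ then form a path. The base region is \emph{canonical} if, for each $i$, the base region of $\Phi_{\leq i}$ is at one extremity of its path. In that case $L(\Phi)$ is a lattice, which need not be tight.

\begin{thm}\label{T:super}
Every quotient fan of a supersolvable arrangement with a canonical base region is polytopal.
\end{thm}

\begin{proof}
Choose a vector $v_i$ on which $\Phi_{<i}$ vanishes and the roots of $\Phi_i$ do not. The point $-b+tv_i$ lies on $H_\beta$, for $\beta\in\Phi_i$, when $t=\beta(b)/\beta(v_i)$. Since $B$ is canonical, these values of $t$ all have the same sign. After changing the sign of $v_i$ if necessary and rescaling the roots, we may assume that $\beta(v_i)=1$ for all $\beta\in\Phi_i$. Order the roots by level, and within a level by their value at $b$.

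Let $\beta$ precede $\beta'$ in $\Phi_i$. Their line lies in the flat $\Phi_{\leq i}$, and it contains exactly one root $\rho$ of the flat $\Phi_{<i}$. Its other roots have the form $\beta+t\rho$, and $t>0$ for $\beta'$. So the ends of this line are $\rho$ and its first root of level $i$, and $\beta'$ is inner. Every long line has two roots in the highest level that it meets, so it is of this kind. Hence $\Phi$ is acyclic.

The same observation shows that a flat has at most one terminal root in each level. Roots from distinct levels are linearly independent. So $\Phi$ is locally independent, and Corollary~\ref{C:polytopal} applies.
\end{proof}

\subsection{Subarrangements of Coxeter arrangements}

\begin{lem}\label{L:five}
Let $L(\Phi)$ be a lattice, and let $\Pi$ be a flat of rank three with at most five roots. Then the terminal roots of $\Pi$ are linearly independent.
\end{lem}

\begin{proof}
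Three terminal roots cannot lie on a line, as one of them would be inner. So if the terminal roots are dependent, there are four of them, and the fifth root is the only inner root of every long line of $\Pi$. The four terminal roots are then the ends of two lines that cross at the fifth. So the cone of $\Pi$ has four extreme rays, and the base region of $\Pi$ is not simplicial. But $L(\Pi)$ is a lattice, being isomorphic to an interval of $L(\Phi)$. This contradicts Proposition~\ref{P:BEZ}.
\end{proof}

\begin{coro}
For a lattice of regions with at most five hyperplanes, every quotient fan is polytopal.
\end{coro}

\begin{proof}
By Lemma~\ref{L:five}, $\Phi$ is locally independent. In rank at most two it is acyclic. In rank at least four, the cone of $\Phi$ has at least four extreme rays, so at most one root is inner in any line. Placing that root last shows that $\Phi$ is acyclic. Thus Corollary~\ref{C:polytopal} applies in every rank.
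\end{proof}

\begin{thm}\label{T:coxeter}
For a finite Coxeter group $W$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every subarrangement of the reflection arrangement of $W$, and every base region whose poset of regions is a lattice, all quotient fans are polytopal.
\item[(ii)] Every irreducible component of $W$ is simply laced or has rank two.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (ii). By perturbing $b$, we may take $\Phi$ to be a subset of a system of positive roots for $W$. Each long line lies in one component. In a simply laced component it has the form $\{\alpha,\alpha+\alpha',\alpha'\}$, and we order the roots by their value at $b$. A component of rank two contains at most one line, and we put its ends first. So $\Phi$ is acyclic.

A flat $\Pi$ of rank three lies in a root subsystem of type $A_3$ or $I_2(m)\times A_1$, with $m\geq2$. In the second case $\Pi$ has at most one long line, and so at most two terminal roots. In the first case, either Lemma~\ref{L:five} applies, or $\Pi$ has all six positive roots and its terminal roots are the three simple ones. So $\Phi$ is locally independent, and Corollary~\ref{C:polytopal} gives (i).

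If (ii) fails, then $W$ has a parabolic subgroup of type $B_3$ or $H_3$. In type $B_3$ we found $\Phi_2$ in~\eqref{E:B3}. In type $H_3$, let $x,y,z$ be simple roots of equal length such that $s_xs_y$ has order $3$ and $s_ys_z$ has order $5$. With $\tau=(1+\sqrt5)/2$, we have
\[
  s_z(y)=y+\tau z,\quad
  s_xs_z(y)=x+y+\tau z,\quad
  s_xs_ys_z(y)=\tau(x+y+z)\,.
\]
So the arrangement contains that of $\Phi_\tau$. Taking the product of a fan with a vector space does not affect polytopality. Hence (i) fails by Theorem~\ref{T:counter}.
\end{proof}

In type $A$, a subarrangement with a base region is the same as an acyclic digraph $D$, and its regions are the acyclic reorientations of $D$. Pilaud~\cite[Theorem~4]{Pi} proved the following statement when $D$ is skeletal.

\begin{coro}
If the acyclic reorientations of an acyclic digraph form a lattice, then all quotient fans of this lattice are polytopal.
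\end{coro}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aguiar and F.~Sottile, \emph{Structure of the Malvenuto--Reutenauer Hopf algebra of permutations} (extended abstract), FPSAC 2002. Full version: Adv. Math. \textbf{191} (2005), 225--275.

\bibitem{BEZ} A.~Bj\"orner, P.~H. Edelman, and G.~M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{CEL} M.~Cuntz, S.~Elia, and J.-P. Labb\'e, \emph{Congruence normality of simplicial hyperplane arrangements via oriented matroids}, arXiv:2009.14152.

\bibitem{Ed} P.~H. Edelman, \emph{A partial order on the regions of $\R^n$ dissected by hyperplanes}, Trans. Amer. Math. Soc. \textbf{283} (1984), 617--631.

\bibitem{McM} P.~McMullen, \emph{Weights on polytopes}, Discrete Comput. Geom. \textbf{15} (1996), 363--388.

\bibitem{MPSSW} J.~Morton, L.~Pachter, A.~Shiu, B.~Sturmfels, and O.~Wienand, \emph{Convex rank tests and semigraphoids}, SIAM J. Discrete Math. \textbf{23} (2009), 1117--1134.

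\bibitem{PPR} A.~Padrol, V.~Pilaud, and J.~Ritter, \emph{Shard polytopes}, Int. Math. Res. Not. (2023), no.~9, 7686--7796; arXiv:2007.01008.

\bibitem{Pi} V.~Pilaud, \emph{Acyclic reorientation lattices and their lattice quotients}, arXiv:2111.12387.

\bibitem{PS} V.~Pilaud and F.~Santos, \emph{Quotientopes}, Bull. Lond. Math. Soc. \textbf{51} (2019), 406--420.

\bibitem{PSZ} V.~Pilaud, F.~Santos, and G.~M. Ziegler, \emph{Celebrating Loday's associahedron}, arXiv:2305.08471.

\bibitem{R03} N.~Reading, \emph{The order dimension of the poset of regions in a hyperplane arrangement}, J. Combin. Theory Ser. A \textbf{104} (2003), 265--285.

\bibitem{R05} N.~Reading, \emph{Lattice congruences, fans and Hopf algebras}, J. Combin. Theory Ser. A \textbf{110} (2005), 237--273.

\bibitem{R16} N.~Reading, \emph{Lattice theory of the poset of regions}, in Lattice Theory: Special Topics and Applications, vol.~2, Birkh\"auser, 2016, Chapter~9.

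\bibitem{Ro} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie \textbf{2} (1964), 340--368.

\end{thebibliography}

\end{document}
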